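\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\CV}{\mathcal V}
\newcommand{\CA}{\mathcal A}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bs}{\backslash}
\newcommand{\Ups}{\Upsilon}

\begin{document}

\title[$\Gamma$-functions of pairs]{$\Gamma$-functions of pairs for special representations of $\GL(N)$ over a two-dimensional local field}
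\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field and $K=F(\!(t)\!)$. An elliptic polynomial and a character define a special representation of the normalizer of a parahoric subgroup of $\GL(N,K)$. For all $M<N$ we calculate its $\Gamma$-function against every generic representation of rank $M$ and no greater depth. The residue characteristic of $F$ is arbitrary; in even depth we assume $\operatorname{char}F\ne2$. Finkelberg and Kazhdan treated $(N,M)=(2,1)$ in odd residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\Gamma$-functions of pairs}
Over a non-archimedean local field, Gelfand and Kazhdan~\cite{GK} attached a scalar to a cuspidal representation of $\GL(N)$ and a generic representation of $\GL(N-1)$. This scalar is the central value of the Rankin--Selberg $\gamma$-factor, see~\cite{O}. The latter is defined in~\cite{JPS} for all pairs $\GL(N)\times\GL(M)$.

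Let $F$ be such a field, and let $K=F(\!(t)\!)$. Assuming that the residue characteristic of $F$ is odd, Braverman and Kazhdan~\cite{BK} classified the \emph{special} representations of the maximal bounded subgroups of $\PGL(2,K)$: those that stay irreducible on the mirabolic subgroup. Finkelberg and Kazhdan~\cite[Theorems 3.4.1 and 3.6.1]{FK} found their $\Gamma$-functions. This is the case $(N,M)=(2,1)$. Their answer depends on the ramification and on the parity of the depth, and in even depth it involves a chosen splitting of the metaplectic cover.

We obtain one formula for all $N>M\ge1$. Fix a rational depth $r>0$. The special representations we consider have the form $\pi=\pi(f,\theta)$, where $f\in K[X]$ is an elliptic polynomial of degree $N$ with companion matrix $\beta$, and $\theta$ is a character of $K[\beta]^\times$. Every generic irreducible representation $\tau$ of the corresponding group of rank $M$, of depth at most $r$, has similar parameters $g,\beta',\theta'$, with $g$ not necessarily elliptic. We define $\Gamma(\pi,\tau)$ as the ratio of two Rankin--Selberg integrals. Theorem~\ref{main} states that
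\[
\Gamma(\pi,\tau)=\Psi(M\tr\beta-N\tr\beta')\,\frac{\theta'(-f(\beta'))}{\theta(g(\beta))}\,\kappa .
\]
Here $\Psi$ is the additive character of $K$. The factor $\kappa$ is $1$ if the numerator of $r$ is odd. Otherwise it is an explicit constant times the Weil index of the Bezoutian of the leading parts of $f$ and $g$. No splitting has to be chosen. The theorem covers $2$-adic fields and wildly ramified extensions $K[\beta]/K$.

The case where $\operatorname{char}F=2$ and the numerator of $r$ is even remains open. For $N>2$ we do not claim that the $\pi(f,\theta)$ exhaust the representations that are irreducible on the mirabolic subgroup. As in~\cite{FK}, we work with groups bounded modulo the center, and not with the representations of $\GL(N,K)$ induced from them.

The proof has two parts. Fourier inversion and a matrix identity reduce $\Gamma(\pi,\tau)$ to character values and a Maslov index. Transposition of matrices then shows that this index is essentially a square, so that it can be computed from determinants. Section~\ref{over F} contains the linear algebra and the Maslov index calculation. Section~\ref{two-dim} constructs the representations, proves the theorem and specializes it to $\GL(2)$.

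\subsection{Earlier work}
Over a one-dimensional local field, the analogues of our representations are those of Carayol~\cite{C} and the regular representations of~\cite{H,SS}. Their Whittaker functions and mirabolic restrictions are described in~\cite{BH,PS}. The $\varepsilon$-factors computed in~\cite{PS} concern pairs of equal rank that share a simple character. Our pairs have coprime characteristic polynomials, which is the stability condition of~\cite{NV,HN}.

The plan of combining a matrix identity with Fourier inversion comes from~\cite{FK}, and Lemma~\ref{identity}(1) generalizes their identity (3.4.1). The use of transposition goes back to~\cite{GK}. Lemma~\ref{kostant} is a form of Kostant's slice theorem~\cite{Ko}, and Lemma~\ref{splitting} is a relative of Kudla's splitting~\cite{Ku}.

\section{Calculations over $F$}\label{over F}

\subsection{Setup}\label{setup}
In this subsection the ground field $k$ is arbitrary. Let $f\in k[X]$ be monic of degree $N$, and let $R=k[X]/(f)$. We use the basis $1,X,\dots,X^{N-1}$ and index matrices from $0$. Multiplication by $X$ is the companion matrix $\beta$, and its centralizer is $R$. Define $\lambda\colon R\to k$ by $\lambda(X^i)=\delta_{i,N-1}$ for $i<N$. For $x\in R^\times$ put
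\[
b_x(v,v')=\lambda(xvv').
\]
This is a nondegenerate symmetric form. When $x=g(\beta)$, it is the Bezoutian of $f$ and $g$ up to a change of basis.

Let $U\subset\GL(N)$ be the upper unitriangular group, with Lie algebra $\fu$. A matrix $\xi$ is \emph{Hessenberg} if $\xi_{i+1,i}=1$ and $\xi_{ij}=0$ for $i>j+1$. Fix $1\le M<N$. Let $U^1$ (resp.\ $U^2$) be the subgroup of $U$ whose off-diagonal entries lie in the columns $j\le M$ (resp.\ $j\ge N-M$).

\begin{lem}\label{kostant}
Let $\xi$ be Hessenberg. The entries of $u^{-1}\xi u-\xi$ in the positions $i\le j<M$ (resp.\ $1\le i\le j$, $j\ge N-M$) are coordinates on $U^1$ (resp.\ $U^2$). They are obtained from the entries of $u$ by a triangular polynomial substitution with $\pm1$ on the diagonal.
\end{lem}

\begin{proof}
The $(i,j)$ entry is $u_{i-1,j}-u_{i,j+1}$ plus a polynomial in the entries of $\xi$ and the $u_{pq}$ with $q-p\le j-i$. Order the positions by $j-i$, and then by increasing (resp.\ decreasing) $i$.
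\end{proof}

Taking $M=N-1$, we see that a unique element of $U$ conjugates a given Hessenberg matrix to a companion matrix.

We will use the block matrices
\[
w(h)=\begin{pmatrix}0&1_{N-M}\\ h&0\end{pmatrix},\qquad
S^1=\left\{\begin{pmatrix}h&*\\0&u\end{pmatrix}\right\},\qquad
S^2=w(1)S^1w(1)^{-1}.
\]
Here $h\in\GL(M)$, the block $u$ is upper unitriangular, and the first column of $*$ is zero. For $p\in S^i$, let $p'=h$, and let $\nu(p)$ be the sum of the entries of $u$ just above the diagonal. Both maps are homomorphisms. We use the same notation on the Lie algebras $\fs^i$. Put $D^i=S^i\cap U$.

Now let $g$ be monic of degree $M$ and coprime to $f$. The objects attached to $g$ are denoted by $R',\beta',b'_y,U'$. Put
\[
x=g(\beta)\in R^\times,\qquad y=-f(\beta')\in R'^\times .
\]
We have $R=V'\oplus V''$, where $V'$ consists of the polynomials of degree $<M$ and $V''$ has the basis $g,Xg,\dots,X^{N-M-1}g$. We identify $V'$ with $R'$. Let $u_1\in U$ be the matrix with columns $1,\dots,X^{M-1},g,\dots,X^{N-M-1}g$.

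\begin{lem}\label{identity}
\textup{(1)} There is $u_2\in U$ such that $u_2\,w(y^{-1})=x^{-1}u_1$.

\textup{(2)} For $a\in\fs^i$ we have $\tr(u_i^{-1}\beta u_i\,a)=\tr(\beta'a')+\nu(a)$.

\textup{(3)} $\sum_j(u_1)_{j,j+1}-\sum_j(u_2)_{j,j+1}=M\tr\beta-N\tr\beta'$.

\textup{(4)} The form $b=b_{1/x}$ is the orthogonal sum of $b'=b'_{1/y}$ on $V'$ and a form $b''$ on $V''$. The matrix of $b''$ has ones on the antidiagonal and zeros above it.
\end{lem}

\begin{proof}
For $v\in V'$ we have $\beta v-\beta'v\in kg$. Also $\beta(X^{N-M-1}g)$ is represented by the polynomial $X^{N-M}g-f$, whose $V'$-component is $y$. The columns of $u_1w(y^{-1})^{-1}$ are
\begin{equation}\label{basis}
g,\ Xg,\ \dots,\ X^{N-M-1}g,\quad y,\ \beta'y,\ \dots,\ \beta'^{M-1}y .
\end{equation}
In this basis $\beta$ is therefore Hessenberg. Its lower right block is $\beta'$, and its upper right block vanishes outside the first row. Multiplying the basis by $x^{-1}$ does not change the matrix of $\beta$, and turns the first vector into $1$. The new basis then consists of monic polynomials of degrees $0,\dots,N-1$. This proves (1). Part (2) is read off from the matrices of $\beta$ in the two bases.

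For $u\in U$ and $j<N$, the upper left $j\times j$ block of $u^{-1}\beta u$ has trace $-u_{j-1,j}$. In the basis~\eqref{basis} this trace is $0$ for $j<N-M$, and $\tr\beta-\tr\beta'$ for $j\ge N-M$. So the second sum in (3) is $-M(\tr\beta-\tr\beta')$. The first is $-(N-M)\tr\beta'$.

For $v,v'\in V'$ the differential $vv'\,dX/(fg)$ has no residue at infinity. The sums of its residues at the zeros of $f$ and of $g$ are $b(v,v')$ and $-b'(v,v')$. Hence $b|_{V'}=b'$. The rest of (4) follows from the definition of $\lambda$.
\end{proof}

\subsection{Reminder about the Maslov index}\label{maslov}
For the rest of this section, $k=F$ is a non-archimedean local field with $\operatorname{char}F\ne2$, and $\psi$ is a nontrivial additive character. For a symmetric form $q$, let $\gamma(q)$ be the Weil index of $\psi(q(v,v)/2)$ modulo the radical. It is a character of the Witt group with values in the eighth roots of unity~\cite{W}. Write $\gamma(a)=\gamma(\langle a\rangle)$, $\iota=\gamma(1)^2$ and $\chi(a)=(a,-1)$, where $(\ ,\ )$ is the Hilbert symbol. Then
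\begin{equation}\label{weil}
\gamma(a)\gamma(a')=\gamma(1)\gamma(aa')(a,a'),\qquad
\gamma(a)^2=\iota\chi(a),\qquad \iota^2=\chi(-1).
\end{equation}

Let $(\CV,\Omega)$ be a symplectic space. Let $\eta$ be its smooth Heisenberg representation, with $\eta(v)\eta(v')=\psi(\Omega(v,v')/2)\eta(v+v')$. For a Lagrangian $\ell$, the $\ell$-invariant functionals on $\eta$ form a line. The operator
\[
I_{\ell',\ell}\,\delta=\int_{\ell'/\ell\cap\ell'}\delta\circ\eta(v)\,dv
\]
maps the line of $\ell$ onto the line of $\ell'$. We write $\approx$ for equality up to a positive factor. Then $I_{\ell,\ell'}I_{\ell',\ell}\approx1$. Define $\Ups(\ell_1,\dots,\ell_n)$, of modulus one, by
\[
I_{\ell_1,\ell_n}\cdots I_{\ell_3,\ell_2}I_{\ell_2,\ell_1}\approx\Ups(\ell_1,\dots,\ell_n).
\]
It is multiplicative when the polygon is cut along a diagonal. By~\cite{LV,Pe,T}, $\Ups(\ell_1,\ell_2,\ell_3)$ is the Weil index of $\psi(-\frac12\mathcal K)$, where
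\[
\mathcal K=\Omega(v_1,v_2)+\Omega(v_2,v_3)+\Omega(v_3,v_1)
\]
is Kashiwara's form on $\ell_1\oplus\ell_2\oplus\ell_3$. For three distinct lines $Fv_i$ in a plane this gives
\begin{equation}\label{lines}
\Ups=\gamma\bigl(\Omega(v_1,v_2)\Omega(v_2,v_3)\Omega(v_3,v_1)\bigr).
\end{equation}
We need four standard properties.

(M1) An antisymplectic map inverts $\Ups$. If $\CV=Y\oplus Y^*$ with $Y,Y^*$ Lagrangian, and every $\ell_i$ is the sum of its intersections with $Y$ and $Y^*$, then $\Ups=1$.

(M2) If $I\subset\ell_1\cap\ell_2$, then $\Ups(\ell_1,\ell_2,\ell_3)$ can be computed in $I^\perp/I$. Consequently $\Ups(\ell_1,\ell_2,\ell_3)=1$ if $\ell_3=(\ell_3\cap\ell_1)+(\ell_3\cap\ell_2)$.

(M3) $\Ups$ is locally constant in families where the intersections of consecutive Lagrangians have constant dimension. To see this, triangulate from a Lagrangian transversal to all the others; each triangle gives a form of constant rank.

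(M4) Give each Lagrangian a volume form. For a pair $\ell,\ell'$, choose bases that begin with a common basis of $\ell\cap\ell'$. Let $d$ be the determinant of $\Omega$ on the remaining vectors, multiplied by the volumes of the two bases. Put $m(\ell,\ell')=\iota^{-\dim(\ell/\ell\cap\ell')}\chi(d)$. Then
\[
\Ups(\ell_1,\dots,\ell_n)^2=m(\ell_1,\ell_2)m(\ell_2,\ell_3)\cdots m(\ell_n,\ell_1).
\]
Indeed, $m(\ell,\ell')m(\ell',\ell)=1$, so it suffices to consider triples. A triple is an orthogonal sum of triples of lines in planes, and there~\eqref{weil} and~\eqref{lines} apply.

\subsection{Weil operators}\label{operators}
The space $\CV_f=\End(R)/R$ is symplectic for the form $\Omega(a,a')=\tr(\beta[a,a'])$, and $R^\times$ acts on it by conjugation. In this subsection $x$ is any element of $R^\times$. Let $\sigma_x$ be the adjoint with respect to $b_{1/x}$. It is an antisymplectic involution, and $\sigma_x=\Ad(x)\sigma_1$. Its fixed space $\ell_x$ is Lagrangian. We have $\ell_x=x\ell_1$ (left multiplication) and $\Ad(x)\ell_{x'}=\ell_{x^2x'}$.

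The form $b_1$ identifies $\End R$ with $R\otimes R=F[X,Y]/(f(X),f(Y))$. Then $\sigma_1$ interchanges $X$ and $Y$, and
\[
\Omega(a,a')=(\lambda\otimes\lambda)\bigl((X-Y)\,a\,\sigma_1a'\bigr).
\]
Multiplication by $X-Y$ identifies $\ell_1$ with the space $\Lambda^2R$ of skew tensors. On $\Lambda^2R$ the form $\frac12(\lambda\otimes\lambda)(x(X)x(Y)cc')$ is $\Lambda^2b_x$.

Call $x$ \emph{generic} if the symmetric form $q_x(a,a')=\Omega(a,xa')$ on $\ell_1$ is nondegenerate. The formulas above give $q_{\beta+c}\cong-\Lambda^2b_1$ for $c\in F$, so the generic elements form a nonempty Zariski open set. For generic $x$ put
\[
\varphi(x)=\gamma(q_x)^{-2}\,\gamma(\Lambda^2b_1)\,\gamma(\Lambda^2b_x)^{-1}.
\]
Let $A(x)$ be the unitary operator with $A(x)\eta(v)A(x)^{-1}=\eta(\Ad(x)v)$ such that
\begin{equation}\label{defA}
\delta\circ A(x)^{-1}\approx\varphi(x)^{-1}I_{\ell_{x^2},\ell_x}I_{\ell_x,\ell_1}\delta
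\end{equation}
for $\ell_1$-invariant $\delta$.

\begin{lem}\label{splitting}
The map $A$ extends uniquely to a smooth representation of $R^\times$.
\end{lem}

\begin{proof}
Let $x,x',xx'$ be generic. The equality $A(x)A(x')=A(xx')$ is equivalent to
\begin{equation}\label{hexagon}
\Ups(\ell_1,\ell_x,\ell_{x^2},\ell_{x^2x'},\ell_{x^2x'^2},\ell_{xx'})=\varphi(x)\varphi(x')\varphi(xx')^{-1}.
\end{equation}
By (M3) both sides are locally constant in $(f,x,x')$. So we may assume that $f$ is separable and that $\ell_x,\ell_{x'}$ are transversal. Then $\CV_f$ is the \'etale algebra of ordered pairs of distinct roots of $f$. It has rank two over its subalgebra $\ell_1$. We have $\Omega(a,a')=\lambda_0\{a,a'\}$, where
\[
\{a,a'\}=\frac{a\,\sigma_1a'-a'\sigma_1a}{X-Y},\qquad
\lambda_0(s)=\tfrac12(\lambda\otimes\lambda)((X-Y)^2s).
\]
Both sides of~\eqref{hexagon} are products over the fields that make up $\ell_1$. We work in one of them, with the character $\psi\circ\lambda_0$.

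Regard $x$ as $x(X)$. Put $n=x\,\sigma_1x$, $n'=x'\sigma_1x'$, and
\[
d=\{1,x\},\qquad d'=\{1,x'\},\qquad d''=\{1,xx'\},\qquad s=\{x,x'\}.
\]
Then $\varphi(x)=\gamma(d)^{-2}\gamma(1)/\gamma(n)$. Triangulate the hexagon from $\ell_{xx'}$. By~\eqref{lines}, its index is the Weil index of
\[
dd'\langle-nd'',\,-ns,\,n's,\,-n'd''\rangle .
\]
The identity $d''s=nd'^2-n'd^2$ shows that $\langle-ns,n's\rangle\cong\langle-d'',nn'd''\rangle$. So the form is $-dd'd''\langle1,n,n',-nn'\rangle$. By~\eqref{weil} its Weil index is $\iota^{-1}\chi(dd'd'')(n,n')$, which is the right side of~\eqref{hexagon}.

Every element of $R^\times$ is a product of two generic ones. A product $A(x_1)\cdots A(x_j)$ depends only on $x_1\cdots x_j$, as one sees by multiplying it on the right by $A(x_0)$ with $x_0$ in general position. This gives the extension. It is smooth because the integral kernel of $A(x)$ is locally constant in generic $x$.
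\end{proof}

\subsection{The Bezoutian}\label{bezout}
Return to the coprime pair $f,g$ and the elements $x,y$ of~\S\ref{setup}. Let $\CV=\CV_f\oplus\CV_g$, with the form $\Omega_f-\Omega_g$. Put $z=(x,y)$ and $A(z)=A_f(x)\otimes\overline{A_g(y)}$. We write $z\ell$ for $\Ad(z)\ell$.

Let $L\subset\CV$ be the image of $\fu\oplus\fu'$, and let $C_i$ be the image of $\fs^i$ under $a\mapsto(u_iau_i^{-1},a')$. These maps are injective, because $\fu$, $\fu'$ and $u_i\fs^iu_i^{-1}$ each kill a cyclic vector. The images are isotropic (use Lemma~\ref{identity}(2) for $C_i$), and so Lagrangian by dimension. By Lemma~\ref{identity}(1), $zC_2=C_1$. By the linearization of Lemma~\ref{kostant}, $L\cap C_i$ is the image of the Lie algebra of $D^i$, and the pairing between the quotients of $L$ and $C_i$ has determinant $\pm1$ in matrix coordinates.

Put $C=C_1$. Define $\kappa(f,g)$, of modulus one, by
\begin{equation}\label{defkappa}
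\delta\circ A(z)^{-1}\approx\kappa(f,g)\,I_{zL,C}I_{C,L}\,\delta
\end{equation}
for $L$-invariant $\delta$.

\begin{prop}\label{kappa}
$\displaystyle\kappa(f,g)=\gamma(1)^{NM}\,(-1,-1)^{(N-1)M(M-1)/2}\,\frac{\gamma(b_x)}{\gamma(b_1)}$.
\end{prop}

\begin{proof}
The isometry class of $b_1$ depends only on $N$. Steps 1--3 show that $\kappa(f,g)/\gamma(b_x)$ does not depend on $(f,g)$. Step~4 finds its value.

\emph{Step 1: reduction to generic $x,y$.} Write $z$ as a product of two elements with generic components, varying continuously with $(f,g)$. Formula~\eqref{defA} expresses $\kappa$ through values of $\varphi$ and the index of a polygon to which (M3) applies. So $\kappa$ is locally constant, and so is $\gamma(b_x)$. The pairs with $x$ and $y$ generic are dense, and we restrict to them.

Write $\ell_z=\ell_x\oplus\ell_y$, and similarly $\ell_1,\ell_{z^2}\subset\CV$. Put $\varphi=\varphi_f(x)/\varphi_g(y)$. Then
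\[
\kappa=\varphi^{-1}\,\Ups(L,\ell_1,\ell_z,\ell_{z^2},zL,C).
\]

\emph{Step 2: transposition.} Let $\sigma=(\sigma_x,\sigma_y)$ be the adjoint for $(b,b')$. Since $\sigma_1$ preserves $\fu$, we have $\sigma L=zL$, $\sigma\ell_1=\ell_{z^2}$ and $\sigma\ell_z=\ell_z$. Write $C=\fc\oplus\fa$. Here $\fc=\End(V')\oplus\fu''$, where $\fu''$ consists of the strictly upper triangular matrices on $V''$, and $\fa\subset L$ is the block $*$. By Lemma~\ref{identity}(4), $\sigma\fc=\fc$. The index of the hexagon is
\[
\Ups(L,\ell_1,\ell_z,C)\;\Ups(\ell_z,\ell_{z^2},zL,\sigma C)\;\Ups(zL,C,\sigma C)\;\Ups(C,\ell_z,\sigma C).
\]
Applying $\sigma$ and (M1), we see that the second factor equals the first. The third is $1$ by (M2), since $\sigma C=\fc\oplus\sigma\fa$ and $\sigma\fa\subset zL$.

By (M2) and~\eqref{lines}, the fourth factor is $\gamma(-Q)$, where $Q(a,a')=\Omega(a,\sigma a')$ on $\fa$. Identify $\End R$ with $R\otimes R$ by means of $b$. Then $\fa$ is spanned by the $v\otimes X^ig$ with $v\in V'$ and $0\le i\le N-M-2$, and
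\[
Q(v\otimes X^ig,\,v'\otimes X^jg)=\lambda(X^{i+j}g)\,b(\beta v,v')-\lambda(X^{i+j+1}g)\,b'(v,v').
\]
This is zero for $i+j<N-M-2$, and equals $-b'(v,v')$ for $i+j=N-M-2$. So $Q$ is nondegenerate and Witt equivalent to $-\epsilon b'$, where $\epsilon=1$ if $N-M$ is even and $\epsilon=0$ otherwise. Thus
\[
\kappa=\varphi^{-1}\gamma(b')^{\epsilon}\,\Ups(L,\ell_1,\ell_z,C)^2 .
\]

Apply (M4), transporting the volume form from $\ell_1$ to $\ell_z$ by left multiplication. Then $m(\ell_1,\ell_z)=\gamma(q_x)^{-2}\gamma(q_y)^2$, which cancels the corresponding factor of $\varphi$. Next, $b_x\cong b=b'\oplus b''$ and $b'_y\cong b'$, and
\[
\Lambda^2b=\Lambda^2b'\oplus(b'\otimes b'')\oplus\Lambda^2b''.
\]
The form $b''$ has a fixed isometry class, and is Witt equivalent to $(1-\epsilon)\langle1\rangle$. Therefore
\begin{equation}\label{three}
\kappa=\mathrm{const}\cdot\gamma(b_x)\,m(L,\ell_1)\,m(\ell_z,C)\,m(C,L),
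\end{equation}
with a constant independent of $(f,g)$.

\emph{Step 3: determinants.} Let $\CA$ be the polynomial ring over $\BZ[1/2]$ in the coefficients of $f$ and $g$. Its units are constants, and top exterior powers of finitely generated projective $\CA$-modules are free. Give $L$ and $C$ the volume forms of matrix coordinates, and give $\ell_1$ a volume form defined over $\CA$.

The determinant for $(C,L)$ is a unit, as noted above. So is the one for $(L,\ell_1)$, because $L$ is stable under $\sigma_1$, and hence $L\cap\ell_1$ is a direct summand over $\CA$. It remains to show that the determinant for $(\ell_z,C)$ is a unit times an even power of $\rho=\det b'$.

Identify operators with tensors by means of $b$ and $b'$, so that $\CV/\ell_z=\Lambda^2R\oplus\Lambda^2R'$. If a skew tensor defines the operator $c$ through $b_1$, then it defines $cx^{-1}$ through $b$. We have $\Omega(xa,cx^{-1})=\Omega(a,c)$, and similarly for $g$. So the monomial volume form on $\Lambda^2R\oplus\Lambda^2R'$ is dual to the volume form of $\ell_z$, up to a unit. We must therefore find the determinant of the exact sequence
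\[
0\to I\to C\to\Lambda^2R\oplus\Lambda^2R'\to I^*\to0,\qquad I=\Sym^2V'\oplus\fu''_+ .
\]
Here $\fu''_\pm$ are the symmetric and skew parts of $\fu''$.

Passing from matrix coordinates to tensor coordinates on $C$ contributes $\rho^{\pm M}$. This comes from $\End V'$, since $b''$ is unimodular. In tensor coordinates the image of $C$ is a direct summand over $\CA$, with complement
\[
\Lambda^2V'\oplus(V'\wedge X^{N-M-1}g)\oplus E\subset\Lambda^2R,
\]
where $E$ is a complement to $\fu''_-$ in $\Lambda^2V''$. The pairing of $I$ with this complement is $\tr([\beta,a]c)$.

On $\Sym^2V'$ the map $[\beta,\cdot\,]$ is multiplication by $X-Y$, an isomorphism over $\CA$ onto $\Lambda^2V'\oplus(V'\wedge g)$. This space is orthogonal to $E$. It pairs with the first two summands through $\Lambda^2b'$ and $b'$, which contributes $\rho^{M-1}\rho=\rho^M$.

Finally, consider the pairing of $\fu''_+$ with $E$. The compression $\beta''$ of $\beta$ to $V''$ is a companion matrix over $\CA$, self-adjoint for the unimodular form $b''$. The space $\fu''$ is Lagrangian in the symplectic module attached to $\beta''$, so this pairing is perfect over $\CA$. The total exponent of $\rho$ is even, as required.

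\emph{Step 4: the constant.} Take $f=X^N-1$ and $g=X^M$, so that $u_1=1$ and $z=(\beta^M,1)$. Let $L_j=(\beta^j,1)L$. Define $\varkappa$, of modulus one, by $\delta\circ A(\beta)^{-1}\approx\varkappa I_{L_1,L_0}\delta$. By~\eqref{defA} it is an eighth root of unity, and
\begin{equation}\label{example}
\kappa=\varkappa^M\prod_{0\le j<M}\Ups(C,L_j,L_{j+1}).
\end{equation}

Let $N=2h$. Conjugation by $\diag((-1)^i)$ is an antisymplectic involution preserving $C$, the $L_j$ and the $\ell_{\beta^j}$. By (M1), $\kappa=\varkappa^M$ and $\varkappa=\varphi(\beta)^{-1}$. The form $b_1$ is split, and $b_\beta$ is the sum of $\langle1,1\rangle$ and a split form. In the Witt group this gives
\[
\Lambda^2b_1=-h\langle1\rangle,\qquad \Lambda^2b_\beta=(2-h)\langle1\rangle,\qquad q_\beta=h\langle1\rangle .
\]
Hence $\kappa=\gamma(1)^{NM+2M}$. This agrees with the proposition, since $(-1,-1)=\gamma(1)^4$ and $b_x$ is isometric to $b_1$ or $b_\beta$ according as $M$ is even or odd.

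Let $N=2h+1$. Give the matrix unit $E_{ij}$ the degree $i-j$ modulo $N$. The form $\Omega$ pairs degree $d$ with degree $-1-d$, so by (M1) only degree $h$ matters. In that degree we have the matrix units
\[
e_{2j}=E_{j+h,j}\quad(0\le j\le h),\qquad e_{2j+1}=E_{j,j+h+1}\quad(0\le j<h),
\]
which we index modulo $N$. One has $\Ad(\beta)e_i=e_{i+2}$ and $\Omega(e_i,e_{i+1})=1$, and non-neighbors are orthogonal. The form $\Omega_g$ is the restriction of $\Omega_f$ to the upper left block. The $\CV_f$-part of $L_j$ is spanned by $e_{2j+1},e_{2j+3},\dots,e_{2j+2h-1}$.

Suppose that some $e_i$ occurs in none of three of our Lagrangians. Color the remaining $e$'s alternately in two colors. Each monomial of Kashiwara's form then has one variable of each color, so the index of the triple is $1$.

The spaces $L_j$ and $L_{j+1}$ have $\CV_f$-parts omitting $e_{2l}$ for $j<l\le j+h$. The space $C$ omits $e_{2h}$, and if $M>h$ it also omits $e_{2M}=E_{M-h-1,M}$. Taking $l=h$ for $j<h$ and $l=M$ for $j\ge h$, we get $\kappa=\varkappa^M$ from~\eqref{example}.

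To find $\varkappa$ we work in $\CV_f$. Since $A(\beta)^N=1$,
\[
\varkappa^N\prod_{j=1}^{N-2}\Ups(L_0,L_j,L_{j+1})=1 .
\]
The factors with $j\ne h$ are trivial: take $l=h$ or $l=N$. For $j=h$, reduce by $L_h\cap L_{h+1}$. The resulting lines are spanned by $e_1+e_3+\dots+e_{2h-1}$, $e_0$ and $e_{2h}$, and~\eqref{lines} gives $\gamma(-1)$. So $\varkappa^N=\gamma(1)$. As $N^2\equiv1\pmod 8$, we get $\varkappa=\gamma(1)^N$ and $\kappa=\gamma(1)^{NM}$. This agrees with the proposition, since $x$ is a square in $R$.
\end{proof}

\section{2-dimensional case}\label{two-dim}

\subsection{Setup}\label{setup2}
Now $F$ is any non-archimedean local field. Let $v$ be the $t$-adic valuation of $K=F(\!(t)\!)$, and put $\Psi(\sum a_it^i)=\psi(a_0)$. Fix a rational number $r>0$ with denominator $e$. We call $r$ \emph{odd} or \emph{even} according to the parity of its numerator. \emph{If $r$ is even, we assume that $\operatorname{char}F\ne2$.}

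Give $K^N$ the valuation $\sum a_iX^i\mapsto\min(v(a_i)-ir)$. Let $\fg_s$ (resp.\ $\fg_{s+}$) consist of the matrices that raise it by at least (resp.\ more than) $s$. The annihilator of $\fg_{s+}$ under $\Psi(\tr aa')$ is $\fg_{-s}$. Put $G_0=\fg_0^\times$, and $G_s=1+\fg_s$ for $s>0$; define $G_{s+}$ similarly. Let $G$ be the group of automorphisms that shift the valuation by a constant. For a matrix group $Q$ put $Q_s=Q\cap G_s$, and use the same notation for Lie algebras.

From now on all groups are replaced by their images in the locally compact group $G/G_{r+}$, and all representations are smooth. The Laurent coefficients of matrix entries serve as coordinates. We give each the self-dual measure of $F$, and use them to normalize right Haar measures.

Setting $t=1$ identifies $\fg_s/\fg_{s+}$ with the part of degree $s\bmod\BZ$ in $\operatorname{Mat}_N(F)$, where $E_{ij}$ has degree $(j-i)r$. We write $\bar a$ for the leading term of $a$ obtained in this way. If $r$ is odd, then $\fg_{r/2}=\fg_{r/2+}$.

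A monic polynomial $f=X^N+f_1X^{N-1}+\dots+f_N$ is \emph{bounded} if $v(f_i)\ge-ir$, that is, if $\beta\in\fg_{-r}$. Then $\bar\beta$ is the companion matrix of a polynomial $\bar f\in F[X]$. We call $f$ \emph{elliptic} if moreover $\bar f(X)=p(X^e)$, with $p$ irreducible and $p(0)\ne0$. In this case $Nr\in\BZ$, and every nonzero homogeneous element of $F[X]/(\bar f)$ is invertible. Hence $R$ is a field, $R^\times\subset G$, and $\bar f$ is coprime to $\bar g$ for every bounded $g$ of smaller degree.

The substitutions of Lemma~\ref{kostant} are homogeneous if $u_{ij}$ has weight $j-i$ and $\xi_{ij}$ has weight $j-i+1$. So for $\xi\in\fg_{-r}$ they identify $U^i_{r/2}\bs U^i_0$ with the corresponding coordinate subspace of $\fg_{-r}/\fg_{-r/2}$, and they preserve the measures.

\subsection{Representations of $G$}\label{reps}
Let $f$ be bounded. Put $T=R^\times\cap G$ and $J=TG_{r/2}$. For $a\in\fg_{r/2}$ put $\exp a=1+a$ if $r$ is odd, and $\exp a=1+a+a^2/2$ if $r$ is even. Let $\theta$ be a character of $T$ such that
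\[
\theta(\exp a)=\Psi(\tr\beta a)\qquad(a\in R\cap\fg_{r/2}).
\]

If $r$ is even, then $e$ is odd. The form on $\CV_{\bar f}$ pairs the degrees $d$ and $r-d$, so $\CV_{\bar f}=\CV^\circ\oplus Y\oplus Y^*$. Here $\CV^\circ$ is the part of degree $r/2$, and $Y,Y^*$ are dual isotropic sums of the other parts. For $x\in T$, the operator $A(\bar x)$ of Lemma~\ref{splitting} is the tensor product of an operator $A^\circ(\bar x)$ for $\CV^\circ$ with the natural unitary action on functions on $Y$. Let $\eta$ be the Heisenberg representation of $\CV^\circ$. If $r$ is odd, we put $\CV^\circ=0$ and $A^\circ=\eta=1$. In both cases
\[
\Lambda(x\exp a)=\theta(x)\,\Psi(\tr\beta a)\,A^\circ(\bar x)\,\eta(\bar a)\qquad(x\in T,\ a\in\fg_{r/2})
\]
is an irreducible representation of $J$; here $\bar a$ is the image of $a$ in $\CV^\circ$. For even $r$ this follows from $\exp a\exp a'=\exp(a+a'+\frac12[a,a'])$.

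Let $\pi(f,\theta)=\ind_J^G\Lambda$. It consists of the smooth functions with $\Phi(jh)=\Lambda(j)\Phi(h)$ and compact support modulo $J$. Note that
\begin{equation}\label{modulus}
|\det(\Ad x\mid\fg_s/\fg_{s+})|_F=1\qquad(x\in T),
\end{equation}
because the adjoint $\sigma_1$ for $\bar f$ conjugates this operator to its inverse.

Put $\psi_U(u)=\Psi(\sum u_{i,i+1})$. A \emph{Whittaker functional} is a nonzero $(U_0,\psi_U)$-equivariant functional. Let $\delta\ne0$ be a functional on $\eta$ invariant under the image of $\fu_{r/2}$, which is Lagrangian. Put
\[
W_\Phi(h)=\int_{U_{r/2}\bs U_0}\psi_U(u)^{-1}\delta(\Phi(uh))\,du .
\]

\begin{lem}\label{generic}
The representation $\pi(f,\theta)$ is irreducible, and $\Phi\mapsto W_\Phi(1)$ is its only Whittaker functional up to a scalar. Every irreducible representation of $G$ with a Whittaker functional is isomorphic to some $\pi(f,\theta)$.
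\end{lem}

\begin{proof}
The characters of the abelian normal subgroup $G_{r/2+}$ are $1+a\mapsto\Psi(\tr\xi a)$, with $\xi\in\fg_{-r}/\fg_{-r/2}$. Suppose that $h\in G$ fixes the class of $\beta$, and let $p=h(1)\in R$. Then $h$ and $p$ agree on each $X^i$ to relative precision $r/2$, so $h\in pG_{r/2}$. Thus the stabilizer of $\beta$ is $J$.

The orbits are locally closed, because $G_0$ acts algebraically and $K^\times G_0$ has finite index in $G$~\cite[\S6]{BZ}. So Mackey theory applies, see~\cite[\S\S1--2]{BZ} and~\cite[\S3]{BK}. An irreducible representation of $G$ is supported on one orbit. Those supported on the orbit of $\beta$ are exactly the ones induced from irreducible representations of $J$ on which $G_{r/2+}$ acts through $\beta$.

A Whittaker functional factors through restriction to the Hessenberg classes $\xi$. By Lemma~\ref{kostant}, each of these is $U_0$-conjugate to a companion matrix. Those in the orbit of $\beta$ form a single closed $U_0$-orbit, with stabilizer $U_{r/2}$. Hence the integral $W_\Phi$ converges, and the Whittaker functionals correspond to the $(U_{r/2},\psi_U)$-equivariant functionals on $\Lambda$. These are the multiples of $\delta$.

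It also follows that an irreducible representation with a Whittaker functional is induced from an irreducible representation of $J$, for some $f$. If $r$ is odd, the inducing representation is a character, and we are done.

If $r$ is even, $T_{r/2}$ is central modulo the kernel. So it acts by $\exp a\mapsto\Psi(\tr\beta a)\mu(\bar a)$, for a character $\mu$ of the degree $r/2$ part of $F[X]/(\bar f)$. An element of this algebra is determined by the last row of its matrix. We can therefore make $\mu$ trivial by adding an element of $\fg_{-r/2}$ to the last column of $\beta$; this does not change $J$. By the Stone--von Neumann theorem, the representation is then $A^\circ\eta$ tensored with an irreducible representation of the abelian group $T$. Hence it is one of the $\Lambda$.
\end{proof}

\subsection{Restriction to the mirabolic subgroups}
Let $P^1$ (resp.\ $P^2$) be the group of matrices with the same last row (resp.\ first column) as the identity. Then $U,S^i\subset P^i$. The next lemma shows that $\pi(f,\theta)$ is special when $f$ is elliptic.

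\begin{lem}\label{mirabolic}
Let $f$ be elliptic and $P=P^i$. Then $\Phi\mapsto W_\Phi|_{P_0}$ is an isomorphism of $\pi(f,\theta)$ onto $\ind_{U_0}^{P_0}\psi_U$. The restriction of $\pi(f,\theta)$ to $P^1_0$ is irreducible.
\end{lem}

\begin{proof}
The group $T=R^\times$ acts simply transitively on nonzero vectors, and on nonzero covectors. So $G=JP_0$ and $J\cap P_0=P_{r/2}$. Moreover, $P_{r/2}$ maps onto $\CV^\circ$. Hence the restriction of $\pi(f,\theta)$ to $P_0$ is induced from the irreducible representation $\Lambda|_{P_{r/2}}$. The map $\Phi\mapsto\delta\circ\Phi$ identifies it with the representation induced from a character of $U_{r/2}P_{r/2+}$.

For $1+a\in P_{r/2+}$ we have
\[
W_\Phi(1+a)=\int_{U_{r/2}\bs U_0}\Psi\bigl(\tr(u^{-1}\beta u\,a)\bigr)\psi_U(u)^{-1}\delta(\Phi(u))\,du .
\]
By Lemma~\ref{kostant} with $M=N-1$, this is a Fourier transform from $U_{r/2}\bs U_0$ to $U_{r/2+}\bs P_{r/2+}$. So it is an isomorphism between the two representations induced up to $U_0P_{r/2+}$. Induction in stages gives the first claim.

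Suppose that $h\in P^1_0$ fixes the character of $P^1_{r/2+}$ defined by $\beta$. Then $h^{-1}\beta h$ agrees with $\beta$ modulo $\fg_{-r/2}$ outside the last column. The characteristic polynomial determines that column, so $h\in J\cap P^1_0=P^1_{r/2}$. Mackey theory now gives irreducibility.
\end{proof}

\subsection{$\Gamma$-function}\label{gamma}
Let $\pi=\pi(f,\theta)$, with $f$ elliptic of degree $N$. For $1\le M<N$, let $H$ be the group of~\S\ref{setup2} in rank $M$, with the same $r$. Let $\tau$ be any irreducible representation of $H$ with a Whittaker functional for $\psi^{-1}$. By Lemma~\ref{generic}, $\tau$ is the representation constructed from $(\psi^{-1},g,\theta'^{-1})$, for a bounded polynomial $g$ of degree $M$ and a character $\theta'$ as in~\S\ref{reps}. As before, $x=g(\beta)$ and $y=-f(\beta')$. Since $\bar f$ and $\bar g$ are coprime, we have $x\in G$, $y\in t^{-Nr}H_0$ and $u_1,u_2\in U_0$.

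Let $\fa\subset\fs^1$ be the block $*$. For $h\in H_0$, let $\Delta(h)$ be the modulus of left multiplication by $h$ on $\fa_0/\fa_{r+}$. Define a character of $S^i_0$ by
\[
\vartheta(p)=\Psi(-\nu(p))\,\Delta(p')^{-1/2}.
\]
Put $w=w(t^{Nr})\in G$. For Whittaker functions $W$ of $\pi$ and $W'$ of $\tau$, set
\begin{align*}
Z_1&=\int_{D^1_0\bs S^1_0}W(p)\,W'(p')\,\vartheta(p)\,dp,\\
Z_2&=\int_{D^2_0\bs S^2_0}W(pw)\,W'(t^{Nr}p')\,\vartheta(p)\,dp .
\end{align*}
These are the analogues of the two sides of the functional equation of~\cite{JPS} at $s=\frac12$. The character $\Delta$ plays the role of $|\det|^{N-M-1}$. For $M=N-1$ the integrands are just $W(\diag(h,1))W'(h)$ on $H_0$ and $W(w(h))W'(h)$ on $t^{Nr}H_0$.

Both integrands have compact support. This follows from Lemma~\ref{mirabolic}, since $U_0S^i_0$ is closed in $P^i_0$. Closedness is clear for $i=1$. On $U_0S^2_0$, the lower right $M\times M$ block has the same determinant as the whole matrix, so it stays invertible on the closure. Where this block is invertible, $U_0S^2_0$ is defined by the closed condition that its Schur complement be upper unitriangular.

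Lemma~\ref{mirabolic} also shows that $Z_1$ is not identically zero.

\begin{thm}\label{main}
There is a scalar $\Gamma(\pi,\tau)$ such that $Z_2=\Gamma(\pi,\tau)Z_1$ for all $W,W'$. It is given by
\[
\Gamma(\pi,\tau)=\Psi(M\tr\beta-N\tr\beta')\,\frac{\theta'(-f(\beta'))}{\theta(g(\beta))}\,\kappa .
\]

\textup{(1)} If $r$ is odd, then $\kappa=1$. Here $F$ is arbitrary.

\textup{(2)} If $r$ is even and $\operatorname{char}F\ne2$, then
\[
\kappa=\gamma(1)^{NM}\,(-1,-1)^{(N-1)M(M-1)/2}\,\frac{\gamma(b_{\bar g})}{\gamma(b_1)},
\]
where $b_p(v,v')=\lambda(pvv')$ on $F[X]/(\bar f)$.
\end{thm}

\begin{proof}
We work on $G\times H$. Embed $S^i$ by $p\mapsto(p,p')$, and write $u_i$ for $(u_i,1)$. Let $\Phi$ be the tensor product of the vectors that define $W$ and $W'$. Let $\delta$ be the tensor product of the two functionals of~\S\ref{reps}. For even $r$, let $L,C_i$ now denote the degree $r/2$ parts of the Lagrangians of~\S\ref{bezout} for $(\bar f,\bar g)$, and put $B_i=I_{C_i,L}\delta$, using coordinate measures. For odd $r$ put $B_i=\delta$.

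\emph{Step 1: unfolding.} Put $w_1=1$ and $w_2=(w,t^{Nr})$. We claim that
\begin{equation}\label{unfold}
Z_i=\psi_U(u_i)^{-1}\int_{S^i_{r/2}\bs S^i_0}B_i\bigl(\Phi(u_i\,p\,w_i)\bigr)\,\vartheta(p)\,dp .
\end{equation}
Drop the index $i$ from $S,D,\fs$. The product $WW'$ is an integral over $U_0\times U'_0$ modulo level $r/2$. Write the variable of integration as $u_ind$, with $n\in U^i_{r/2}\bs U^i_0$ and $d\in D_{r/2}\bs D_0$.

In $Z_i$, integrate first over the left translations $p\mapsto(1+a)p$, with $1+a\in D_{r/2+}\bs S_{r/2+}$. Put $\xi=u_i^{-1}\beta u_i$. By Lemma~\ref{identity}(2), the integrand depends on $a$ only through the factor
\[
\Psi\bigl(\tr\bigl((n^{-1}\xi n-\xi)\,dad^{-1}\bigr)\bigr).
\]
The rest is a Schwartz function of $(n,d)$. By Lemma~\ref{kostant}, the map $n\mapsto(n^{-1}\xi n-\xi)|_{\fs}$ is a measure preserving bijection onto the space dual to that of the variable $a$. Conjugation by $d$ is unipotent. So Fourier inversion sets $n=1$, and leaves
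\[
\psi_U(u_i)^{-1}\int_{D_{r/2}\bs D_0}\delta\bigl(\Phi(u_i\,d\,p\,w_i)\bigr)\,\vartheta(dp)\,dd .
\]

The remaining integration is over $D_0S_{r/2+}\bs S_0$. Together they give an integral of $\delta(\Phi(u_ipw_i))\vartheta(p)$ over $D_{r/2}S_{r/2+}\bs S_0$. Its integrand has compact support. Indeed, the vector of $\pi$ has compact support on $P^i_0$ modulo $P^i_{r/2}$, and functions of the form $\delta\circ\eta(v)$ applied to a fixed vector have compact support in $v$ modulo $L$. By Lemma~\ref{identity}(2), integrating over $S_{r/2}$ turns $\delta$ into $B_i$. This proves~\eqref{unfold}.

\emph{Step 2: the matrix identity.} Put $y_0=t^{Nr}y\in H_0$, so that $w=w(y^{-1})\diag(y_0,1)$. For $p\in S^2_0$ put
\[
\tilde p=\diag(y_0,1)\,w^{-1}pw\in S^1_0 .
\]
Lemma~\ref{identity}(1) gives $u_2\,p\,w_2=z^{-1}u_1\,\tilde p$, where $z=(x,y)$. Hence
\[
\Phi(u_2\,p\,w_2)=\theta(x)^{-1}\theta'(y)\,A^\circ(\bar z)^{-1}\,\Phi(u_1\tilde p).
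\]
Since $zC_2=C_1$, formula~\eqref{defkappa} gives $B_2\circ A^\circ(\bar z)^{-1}\approx\kappa B_1$. For even $r$ we have $\kappa=\kappa(\bar f,\bar g)$, because the summand $Y\oplus Y^*$ contributes $1$ by (M1). Its value is given by Proposition~\ref{kappa}. By Lemma~\ref{identity}(3),
\[
\psi_U(u_1)\psi_U(u_2)^{-1}=\Psi(M\tr\beta-N\tr\beta').
\]
This proves the theorem up to a positive factor.

\emph{Step 3: the positive factor.} Let $j_s$ be the modulus of $\Ad\diag(y_0,1)$ on $\fs^1_s/\fs^1_{s+}$. By~\eqref{modulus} for $H$, it is also the modulus on $\fa_s/\fa_{s+}$. So $\Delta(y_0)=\prod_{0\le s\le r}j_s$. The substitution $p\mapsto\tilde p$ gives
\[
\vartheta(p)\,dp=\Delta(y_0)^{1/2}\prod_{0\le s<r/2}j_s^{-1}\cdot\vartheta(\tilde p)\,d\tilde p .
\]

Given a Haar measure on a Lagrangian $\ell$, call an $\ell$-invariant functional \emph{normalized} if it embeds $\eta$ isometrically in the Schr\"odinger model, with the dual measure on the quotient by $\ell$. Multiplying the measure by $c$ multiplies normalized functionals by $c^{1/2}$. We may assume that $\delta$ is normalized for the coordinate measure. The pairings between $L$ and $C_i$ have determinant $\pm1$, so by Plancherel's theorem $B_1$ and $B_2$ are normalized too. The element $z$ carries the coordinate measure of $C_2$ to $j_{r/2}^{-1}$ times that of $C_1$. Hence
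\[
B_2\circ A^\circ(\bar z)^{-1}=j_{r/2}^{-1/2}\,\kappa\,B_1 .
\]

It now suffices to show that $j_s=j_{r-s}$. For $M<l<N$, column $l$ of $\fa_s/\fa_{s+}$ is the part of degree $s-lr$ in $F[X]/(\bar g)$. The form $b'_1$ puts this part in duality with the part of degree
\[
-(M-1)r-(s-lr)\equiv(r-s)-(N+M-l)r\pmod\BZ .
\]
The latter is column $N+M-l$ of $\fa_{r-s}/\fa_{(r-s)+}$. Since $\bar y$ is self-adjoint, it has the same determinant on both.
\end{proof}

\begin{rem}
Put $\zeta=\beta\otimes1-1\otimes\beta'\in R\otimes_KR'$. The norms of $\zeta$ to $R$ and $R'$ are $x$ and $(-1)^{N-1}y$. Let $\Theta$ be the ratio of $\theta$ and $\theta'$ composed with these norms. Then the theorem reads
\[
\Gamma(\pi,\tau)=\theta'(-1)^{N-1}\,\Theta(\zeta)^{-1}\,\Psi(\operatorname{Tr}\zeta)\,\kappa .
\]
This has the familiar shape of an abelian $\varepsilon$-factor of $\Theta$. The sign in front is the analogue of the one in the functional equation of~\cite{JPS}.
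\end{rem}

\subsection{Specialization to $\GL(2)$}
Let $N=2$ and $M=1$. Then $\tau=\omega^{-1}$ for a character $\omega$ of $K^\times$ of depth at most $r$, and $g=X-a$, where $\omega(\exp s)=\Psi(as)$ for $v(s)\ge r/2$. Theorem~\ref{main} and Lemma~\ref{identity}(4) give
\[
\Gamma(\pi,\omega^{-1})=\Psi(\tr\beta-2a)\,\frac{\omega(-f(a))}{\theta(\beta-a)}\cdot
\begin{cases}1,&r\text{ odd},\\[2pt]
\gamma(1)^3\,\gamma(-\bar f(\bar a)),&r\text{ even}.\end{cases}
\]
This holds for every $F$ when $r$ is odd, and for every $F$ of characteristic different from $2$ when $r$ is even.

To compare with~\cite{FK}, let $r=n>0$ or $r=n+\frac12$. Conjugation by $\diag(t^n,1)$ turns $G$ into $K^\times\GL(2,F[\![t]\!])$ or the normalizer of the Iwahori subgroup, and turns $\psi_U$ into their $\psi_n$. Up to the center, it turns $w\diag(-1,1)$ into their Weyl element. Suppose that $\pi$ has trivial central character, and that $\omega$ is unitary with $\omega(t)=1$. Then their $\Gamma$-function is $\omega(-1)\Gamma(\pi,\omega^{-1})$.

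In their notation, with $q=c_\omega/c_\theta$, we have $\beta=t^{-n}c/\sqrt\epsilon$ or $\beta=t^{-n}c/\sqrt{-t}$. For odd $r$ we can take $a=t^{-n}cq$, with $a=0$ when $n=0$. Then $\Psi(\tr\beta-2a)=1$, and we obtain
\[
\theta(q+\sqrt\epsilon^{\,-1})\,\omega(q^2-\epsilon^{-1})\,\omega(c)^2
\quad\text{and}\quad
\theta(\sqrt{-t})\,\theta(1+q\sqrt{-t})\,\omega(1+q^2t)\,\omega(c)^2,
\]
respectively. These are their Theorems 3.4.1(1) and 3.6.1.

For $r=2m$ we have $a=t^{-n}cq+t^{-m}(\ell-b)$, with their $\ell$ and $b$. The second term accounts for the last factor in their Theorem 3.4.1(3). The two Weil index factors differ because Lemma~\ref{splitting} replaces their choice of splitting, which changes $\theta$ by a character of the residue field of $R$.

\end{document}
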